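# The coarse geometry of the Kakimizu complex of a link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Pelayo and Wilson proved that the Kakimizu complex of a knot is quasi-isometric to some $\mathbb Z^k$, and left the case of links open. We show that the statement fails for links, already with two components. We then determine the quasi-isometry type for every non-split link: it is the product of a lattice and explicit arc graphs, read off from the JSJ decomposition. For knots we obtain a distance formula whose only error is additive and linear in the genus. The proof extends the annulus surgery and central zone argument of Chen and Shen to JSJ pieces.

## 1. Introduction

Let $L\subset S^3$ be an oriented non-split link with $\ell$ components and exterior $E$. Let $\phi\in H^1(E;\mathbb Z)$ be linking number with $L$. A *spanning surface* is a compact oriented surface bounded by $L$ with no closed components, regarded as properly embedded in $E$. It is *taut* if its Euler characteristic is maximal. We write $-x$ for this maximum, so $x=2g-1$ for a knot of genus $g$.

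The vertices of the Kakimizu complex $MS(L)$ are the isotopy classes of taut surfaces [Ka, PS]. We write $d$ for its edge-path metric, recalled in §2. If $L$ is fibred then $MS(L)$ is a point, so **we assume throughout that $L$ is not fibred**.

### Previous results

Johnson, Pelayo and Wilson [JPW] proved that for a knot, $MS(K)$ is *quasi-Euclidean*, that is, quasi-isometric to some $\mathbb Z^k$. Banks [Ba] completed the determination of $k$. The extension to links is raised in the introduction of [JPW], where it is noted that no counterexample was known. To my knowledge it has remained open.

Schultens found non-quasi-Euclidean Kakimizu complexes for product manifolds with a genus two surface factor, which are not link exteriors [Sc1]. She also described the complexes of Seifert fibred spaces in terms of their bases [Sc2].

For atoroidal knots, Pelayo [Pe] and Sakuma–Shackleton [SS] bounded the diameter quadratically in $g$. Chen and Shen [CS] improved this to $6g-4$.

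### New results

Call a torus in $E$ *active* if $\phi$ is non-zero on it. The *blocks* are the components of $E$ cut along its active JSJ tori. A block $B$ is *fibred* if $\phi|_B$ is induced by a fibration over the circle. Let $c$ be the number of non-fibred blocks. Fibrations of all the blocks would glue to a fibration of $E$, so $c\ge1$. Put
$$\Lambda_c=\mathbb Z^c/\mathbb Z(1,\dots,1)\cong\mathbb Z^{c-1},\qquad \|y\|=\max_i y_i-\min_i y_i .$$

Call a Seifert fibred JSJ piece $M$ *vertical* if $\phi$ vanishes on its regular fibre but $\phi|_M\ne0$. Removing neighbourhoods of the exceptional fibres leaves $P\times S^1$, where $P$ is a sphere with $n=n_M\ge3$ holes. Call $M$ *large* if $n\ge4$. Its *weight vector* $w=w_M\in\mathbb Z^n$ has entries $w_i=\phi(\partial_iP)$. It is non-zero and its entries sum to zero.

For any such vector, a *$w$-system* is a disjoint union of cooriented proper arcs in $P$ that $\partial_iP$ crosses exactly $|w_i|$ times, always with the sign of $w_i$. The graph $\mathcal A(w)$ has a vertex for each isotopy class of $w$-systems, where isotopies may move endpoints along $\partial P$. Two classes are adjacent if they have disjoint representatives.

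**Theorem A.** *The complex $MS(L)$ is quasi-isometric to*
$$\Lambda_c\times\prod_{M\text{ large vertical}}\mathcal A(w_M)$$
*with the sum metric. The constants depend only on $x$ and $\ell$.*

**Theorem B.** *Suppose $L$ has no large vertical piece, as is the case for every knot. Then there is a surjection $\eta$ from the vertices of $MS(L)$ to $\Lambda_c$ such that*
$$\|\eta(S)-\eta(S')\|\le d(S,S')\le\|\eta(S)-\eta(S')\|+16x+4\ell .$$

For knots the error is $32g-12$. This sharpens [JPW, Ba] by removing the multiplicative error and making the additive error uniform.

**Corollary C.** *Let $\rho=c-1+\sum_M(n_M-3)$, summed over the vertical pieces.*

1. *$MS(L)$ is quasi-Euclidean if and only if $L$ has no large vertical piece.*
2. *$MS(L)$ has finite diameter if and only if $\rho=0$. The diameter is then at most $10x+2\ell$.*
3. *$MS(L)$ is hierarchically hyperbolic and contains a quasi-isometrically embedded $\mathbb Z^\rho$. It is Gromov hyperbolic if and only if $\rho\le1$.*

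**Corollary D.** *There are two-component links whose Kakimizu complexes are not quasi-Euclidean. Every $\mathcal A(w)$ is quasi-isometric to the Kakimizu complex of a link. For each $n\ge4$ there is an $n$-component link, all of whose spanning surfaces are connected, whose Kakimizu complex is quasi-isometric to the mapping class group of the $n$-punctured sphere.*

### Method

Two surfaces determine a relative height function, through the infinite cyclic cover. Chen and Shen's idea is that in an atoroidal manifold the levels of this function with negative Euler characteristic lie in one short *central zone*. What remains is made of annuli.

In §4 we prove a version of this for any class on any hyperbolic piece. It allows disconnected surfaces and accidental parabolics, neither of which occurs for the minimal genus surfaces of [CS]. For hyperbolic knots it gives $8g-4$, so their constant remains better in that case.

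Annulus surgery (§3) reduces the problem to the pieces. Its use along JSJ tori, and the count of curves in Lemma 1, follow [JPW]. Sections 5 and 6 construct coordinates for the unbounded directions, and §7 shows that there are no others.

## 2. Preliminaries

### Height functions

Let $X$ be a compact connected manifold with a class $\phi\in H^1(X;\mathbb Z)$. Let $\widetilde X$ be the associated $\mathbb Z$-cover, possibly disconnected, with deck transformation $\tau$. Let $S\subset X$ be a cooriented proper hypersurface dual to $\phi$.

A *height function* for $S$ is a function $h$ on $\widetilde X$ with $h\circ\tau=h+1$ that is integer-valued and locally constant off the preimage of $S$, and rises by one across it. On the preimage of $S$ it takes the average of the two adjacent values. It is unique up to adding an integer. Ambient isotopies lift to $\widetilde X$, and we always carry $h$ along with them.

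For two hypersurfaces $S,S'$, the difference $f=h-h'$ descends to $X$. Its maximum and minimum are integers. We write $\operatorname{osc}_Xf=\max f-\min f$. Kakimizu's distance formula ([Ka, Proposition 3.1], in the form of [PS, §2]) states that
$$d(S,S')=\min\operatorname{osc}_E(h-h'),\tag{1}$$
where the minimum is over ambient isotopies of $S'$.

Here, following [PS], two vertices are adjacent when this minimum is one. Declaring all disjoint surfaces adjacent changes the metric by a factor of at most $2\ell$, so the quasi-isometry type is the same.

### Standard facts

Fix disjoint product neighbourhoods, called *collars*, of the JSJ tori. Pieces are obtained by removing all the open collars, and blocks by removing the active ones. We use the following classical facts; see [Ha, Bu] for the first two.

**(F1)** Taut surfaces are incompressible. Each piece is hyperbolic, or Seifert fibred over a planar hyperbolic orbifold. (The unknot and the Hopf link are fibred, hence excluded.) Seifert fibres do not match across a JSJ torus.

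**(F2)** An incompressible surface in a Seifert piece with no boundary-parallel component is isotopic to a vertical or a horizontal surface. An incompressible annulus in a solid torus or in $T^2\times I$, with both ends on one boundary torus, is boundary-parallel. A family of incompressible annuli joining the two ends of $T^2\times I$ is isotopic, relative to one end, to a family of the form curves $\times\,I$.

**(F3)** If $Q$ is compact, orientable and irreducible, and $F\subset\partial Q$ is a compact connected surface, not a disc or sphere, with $\pi_1F\to\pi_1Q$ an isomorphism, then $(Q,F)\cong(F\times I,F\times0)$ [He, Theorem 10.2].

Call a surface in a piece or block *admissible* if it is incompressible, is dual to $\phi$, has no closed components, and meets each boundary torus in essential curves that are all cooriented the same way. The slope and number of these curves are determined by $\phi$. No component is a boundary-parallel annulus, since the two ends of such an annulus have opposite coorientations.

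**(F4)** In a fibred block, every admissible surface is isotopic to the (possibly disconnected) fibre of a fixed fibration inducing $\phi$ [EN, §4], [Th].

## 3. Annulus surgery

Call a taut surface *coherent* if it meets each collar in a family of incompressible annuli that join the two ends and are all cooriented the same way. This family is empty exactly when the torus is inactive. A coherent surface meets each piece and each block in an admissible surface. Let $\mathcal T$ be the union of the JSJ tori.

**Lemma 1.** *Every taut surface is within distance $3x+\ell$ of a coherent one. A coherent surface has at most $3x+\ell$ annuli in the collars.*

*Proof.* Isotope $S$ to minimise $|S\cap\mathcal T|$. The intersection curves are then non-contractible, and any annulus of $S$ between two consecutive curves is essential in its piece. Such a piece is Seifert fibred, and the annulus is isotopic to a vertical one. Three curves parallel in $S$ would therefore make fibres match across a JSJ torus. So each parallelism class contains at most two curves.

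There are at most $(3x+\ell)/2$ classes of disjoint non-contractible curves in $S$, including the peripheral ones. Hence $|S\cap\mathcal T|\le3x+\ell$.

Suppose the curves on some torus are not all cooriented the same way. Then there is an annulus $A\subset\mathcal T$ with $A\cap S=\partial A$ that lies on the positive side of $S$ at both ends. Let $W$ be the union of a thin product neighbourhood on the positive side of $S$ and a thin neighbourhood of $A$. The frontier of $W$ consists of $S$ and the surface $S^*$ obtained by surgery along $A$. We have $\chi(S^*)=\chi(S)$ and $|S^*\cap\mathcal T|=|S\cap\mathcal T|-2$. Off the two surfaces, their height functions differ by the indicator function of $W$.

At most two components of $S^*$ contain a copy of $A$, and at least one of these has boundary. So $S^*$ has at most one closed component. It is not a sphere, because it contains a curve that is non-contractible in $E$. Deleting it does not lower $\chi$, and so leaves a taut surface. A closed surface separates $E$, so the deletion changes the height function by a function of oscillation one.

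By (1), we have moved distance at most two and removed at least two curves. Repeating this proves the first claim. The second follows because the number of annuli of a coherent surface in each collar depends only on $\phi$. ∎

Let $S$ be coherent and let $M$ be a piece. If $\phi|_M=0$ then $S\cap M$ is empty. If $M$ is Seifert fibred and $\phi$ is non-zero on its fibre, then all its boundary tori are active and $S\cap M$ is isotopic to a horizontal surface, so $M$ is a fibred block. If $M$ is vertical, then by (F2) we can isotope $S$ so that
$$S\cap M=\alpha_M(S)\times S^1$$
for a $w_M$-system $\alpha_M(S)$. Here and below we use that an isotopy of one piece extends over the adjacent collars, preserving coherence and fixing the other pieces.

Let $\mathcal C$ be the set of coherent surfaces that have this form in every vertical piece. Write $|w|=\sum_i|w_i|$. Counting the boundary curves of the vertical annuli gives
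$$\sum_{M\text{ vertical}}|w_M|\le 2(3x+\ell)+\ell=6x+3\ell.\tag{2}$$

## 4. The central zone

**Proposition 2.** *Let $R,R'$ be admissible surfaces in a hyperbolic piece $M$. They can be isotoped so that their boundaries are disjoint and*
$$\operatorname{osc}_M(h-h')\le2\big(|\chi(R)|+|\chi(R')|\big).$$

*Proof.* We may assume $\phi|_M\ne0$. Put $\xi=|\chi(R)|+|\chi(R')|$ and $f=h-h'$. Every component of $R$ or $R'$ has negative Euler characteristic, because $M$ contains no essential disc or annulus.

Make the surfaces transverse, with disjoint boundaries and no contractible intersection curves. The intersection curves cut both surfaces into *patches*. A patch is either an annulus or *negative*, meaning that $\chi<0$. A negative patch has non-abelian fundamental group, and this group injects into $\pi_1M$.

**Step 1: all negative patches lie in one region.** Let $U$ be a thin regular neighbourhood of the union of $\partial M$, the intersection curves and the annular patches. Trim each negative patch by removing its boundary collar in $U$. The trimmed patches are pairwise disjoint.

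Each component of the frontier of $U$ is a torus containing a curve that is non-contractible in $M$. Since $M$ is irreducible and atoroidal, this torus bounds a solid torus or cuts off a product neighbourhood of a boundary torus. That side has abelian fundamental group, so it contains no trimmed negative patch.

Let $M_0$ be a component of $\overline{M\setminus U}$ that contains a trimmed negative patch. For each boundary torus $Q_i$ of $M_0$, the abelian side $V_i$ must be the side away from $M_0$. Thus
$$M=M_0\cup V_1\cup\dots\cup V_k,$$
and all trimmed negative patches lie in $M_0$. The range of $f$ on $M_0$ is the central zone.

**Step 2: the central zone is short.** Let $t$ be a half-integer between the extreme values of $f$ on $M_0$. The set $\{f=t\}\cap M_0$ is a non-empty union of trimmed negative patches. Together with some annuli and tori in $\partial M_0$, it forms the boundary of the 3-manifold $\{f\ge t\}\cap M_0$. Its Euler characteristic is therefore even, and so at most $-2$. Summing over $t$ gives
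$$\operatorname{osc}_{M_0}f\le\xi/2.$$

**Step 3: the annular regions.** Let $p_i$ be the total number of curves of $R$ and $R'$ on $Q_i$. A surface with $\chi<0$ has at most $3|\chi|$ boundary curves, so $\sum p_i\le3\xi$.

Both surfaces meet $V_i$ in incompressible annuli, each with at least one end on $Q_i$. Suppose that $u_i$ of these annuli, counting both surfaces, have both ends on $Q_i$. Any others run from $Q_i$ to $\partial M$, and the two surfaces have the same number $s_i$ of those. Thus $p_i=2u_i+2s_i$.

If $s_i>0$ then $V_i=Q_i\times I$. In that case, isotope each surface within $V_i$, fixing $Q_i$, so that its $s_i$ annuli have the form curve $\times\,I$. These $2s_i$ annuli are then disjoint, and in particular $\partial R$ and $\partial R'$ are still disjoint.

By (F2), each of the other $u_i$ annuli separates $V_i$. So $f|_{V_i}$ is a sum of $u_i$ functions of oscillation one and a function that jumps only across the $2s_i$ product annuli. The last function returns to its initial value after a circuit of the torus, so its oscillation is at most $s_i$. Hence $\operatorname{osc}_{V_i}f\le p_i/2$.

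Every $V_i$ meets $M_0$, so $\operatorname{osc}_Mf\le\xi/2+3\xi/2=2\xi$. ∎

## 5. The height of a block

**Lemma 3.** *For each non-fibred block $B$ there is an integer-valued function $\eta_B$ on height functions of taut surfaces with the following properties.*

*(a) It is invariant under ambient isotopy, and $\eta_B(h+k)=\eta_B(h)+k$ for $k\in\mathbb Z$.*

*(b) If $h\le h'$ everywhere, then $\eta_B(h)\le\eta_B(h')$.*

*(c) If both surfaces are coherent, it suffices in (b) that $h\le h'$ over $B$.*

*Proof.* We find a loop that cannot be pushed arbitrarily far down in the cyclic cover.

Fix a coherent surface $S_0$ and put $R=S_0\cap B$. It meets every boundary torus of $B$. Let $Y$ be the tree dual to the preimage of $R$ in the universal cover $\widehat B$, with edges directed by the coorientation.

Let $Q$ be a component of $B$ cut along $R$. Its boundary consists of an incoming part $R_-$, an outgoing part $R_+$, and annuli of $\partial B$, each joining $R_-$ to $R_+$. Suppose a vertex over $Q$ has only one outgoing edge. Then $R_+$ is connected and $\pi_1R_+\to\pi_1Q$ is an isomorphism, so by (F3) $Q$ is a product from $R_-$ to $R_+$. The same holds for incoming edges. Since $B$ is not fibred, some $Q$ is not a product. So some vertex $v$ has at least two incoming and at least two outgoing edges.

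Each boundary plane of $\widehat B$ determines a directed line in $Y$, which is the axis of a peripheral element. Every edge lies on such a line, since $R$ has no closed components. Form a bipartite graph by joining an incoming edge at $v$ to an outgoing edge at $v$ when they lie on a common such line. This graph has no isolated vertices and has at least two vertices on each side, so it has two disjoint edges.

We obtain $g_1,g_2\in\pi_1B$ whose axes meet exactly in $v$. Their commutator $a$ acts on $Y$ as a non-trivial translation, because the periodic path spelled by $g_1g_2g_1^{-1}g_2^{-1}$ never backtracks. Also $\phi(a)=0$. A peripheral element of $\pi_1B$ in $\ker\phi$ fixes an edge of $Y$, so no non-trivial power of $a$ is peripheral.

Let $E_a$ be the cover of $E$ with fundamental group $\langle a\rangle$. It covers $\widetilde E$, so height functions pull back to it. Define
$$\eta_B(h)=\inf_\gamma\ \max_\gamma\ \lfloor h\rfloor,$$
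where $\gamma$ runs over the loops in $E_a$ freely homotopic to $a$. Properties (a) and (b) are immediate once we know that the value is finite.

The cover $E_a$ contains $B_a=\widehat B/\langle a\rangle$. Since no non-trivial power of $a$ is peripheral, the frontier of $B_a$ consists of planes, each cutting off a simply connected region. For a coherent surface, any two points of such a plane are joined within the plane by a path on which $h$ is monotone. So we can replace each excursion of $\gamma$ outside $B_a$ by a path in the frontier, without raising its maximum or changing its homotopy class. For coherent surfaces the infimum may therefore be taken over loops in $B_a$. This proves (c).

Finally, fix an edge on the axis of $a$. Every loop in $B_a$ homotopic to $a$ meets the corresponding lift of $R$. So the infimum is finite for $S_0$. Any two height functions differ by a bounded function, so it is always finite. ∎

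Define $\eta(S)=(\eta_B(h))_B\in\Lambda_c$. By (a), it depends only on the isotopy class of $S$. By (a), (b) and (1), all taut surfaces satisfy
$$\|\eta(S)-\eta(S')\|\le d(S,S').\tag{3}$$

## 6. Vertical pieces

A $w$-system has $|w|/2$ arcs, each joining two different boundary circles. All $w$-systems are dual to the same class, because $P$ is planar. If $n=3$, such a system is determined by its numbers of endpoints, so $\mathcal A(w)$ is a point.

The next lemma is the two-dimensional form of Kakimizu's surgery; compare [Sc1].

**Lemma 4.** *Let $\alpha,\beta$ be $w$-systems with height functions $h,h'$.*

*(a) If they are transverse with distinct endpoints, then $d_{\mathcal A}(\alpha,\beta)\le\operatorname{osc}_P(h-h')$. In particular, $\mathcal A(w)$ is connected.*

*(b) They can be isotoped so that $\operatorname{osc}_P(h-h')\le|w|\,d_{\mathcal A}(\alpha,\beta)$.*

*Proof.* (a) Normalise so that $h-h'$ has minimum $0$ and maximum $k$. Off the arcs, put $h_j=\min(h,h'+j)$ for $0\le j\le k$. Near a crossing, the jump locus of $h_j$ either follows one arc or turns a corner. So it descends to an embedded cooriented 1-manifold $\beta_j$, with $\beta_0=\beta$ and $\beta_k=\alpha$. Each $h_j$ is equivariant and is monotone along the boundary, so the arcs of $\beta_j$ form a $w$-system.

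We have $h_j\le h_{j+1}\le h_j+1$. Hence each level of the jump locus of $h_{j+1}$ lies in the closed region between two consecutive levels of that of $h_j$. Pushing it into the interior of this region makes $\beta_{j+1}$ disjoint from $\beta_j$. Discarding closed curves gives a path of length at most $k$.

(b) Two disjoint systems have $|w|$ arcs in total, so their relative height has oscillation at most $|w|$. Choose successively disjoint representatives along a geodesic, and add. ∎

**Lemma 5.** *For $S,S'\in\mathcal C$ and every vertical piece $M$,*
$$d_{\mathcal A}\big(\alpha_M(S),\alpha_M(S')\big)\le d(S,S')+|w_M|+2.$$

*Proof.* Isotope $\alpha=\alpha_M(S)$ and $\beta=\alpha_M(S')$ to have distinct endpoints and the fewest possible crossings. Put $f=h-h'$.

**Claim.** *The value of $f$ at a crossing is still a value of $h-h'$ after any ambient isotopy of $S'$ in $E$.*

Let $\widehat O$ be the universal cover of the base orbifold, and let $\widehat\alpha,\widehat\beta$ be lifted arcs through the crossing. They meet only once, and they do not end on a common boundary line. This is the usual bigon criterion, and cone points cause no difficulty, as follows. If it failed, there would be a bigon or half-bigon that is innermost with respect to all lifted arcs. A deck transformation preserving this disc preserves its orientation, its $\alpha$-side and its $\beta$-side. It therefore fixes a corner and is trivial. So the disc misses the cone points and projects to a bigon or half-bigon in $P$, contradicting minimality.

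Now consider $\widehat M=\widehat O\times\mathbb R$ inside the universal cover $\widehat E$. Let $\widehat S$ and $\widehat S'$ be the components of the preimages of $S$ and $S'$ containing $\widehat\alpha\times\mathbb R$ and $\widehat\beta\times\mathbb R$. Let $\Pi_1,\Pi_2$ be the boundary planes of $\widehat M$ at the ends of $\widehat\beta$.

By coherence, distinct lines of the preimage of $S$ in a boundary plane have distinct heights. So $\widehat S$ meets each such plane in at most one line, and the same holds for $\widehat S'$. A path in $\widehat S$ that leaves $\widehat M$ can return only through the same plane, hence through the same line. Therefore $\widehat S\cap\widehat M=\widehat\alpha\times\mathbb R$. It follows that $\widehat S$ misses $\Pi_1$ and $\Pi_2$ and separates them.

Each $\Pi_i$ contains a line that crosses $\widehat S'$ once and along which $h'$ tends to $\pm\infty$. So $\Pi_i$ has points arbitrarily far from $\widehat S'$ on both sides. A lifted isotopy moves points a bounded distance. Hence the moved $\widehat S'$ still meets both $\Pi_1$ and $\Pi_2$, and so it still meets $\widehat S$. The heights of these two surfaces have not changed. This proves the claim.

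By the claim and (1), the values of $f$ at crossings lie in an interval of length $d(S,S')$. On an arc containing a crossing, every value of $f$ is within $\frac12$ of a crossing value. Such arcs account for at most $d(S,S')+2$ half-integer values. On each of the at most $|w_M|$ other arcs, $f$ is constant.

Every half-integer between the extremes of $f|_P$ occurs on some arc. So $\operatorname{osc}_Pf\le d(S,S')+2+|w_M|$, and Lemma 4(a) applies. ∎

## 7. Proofs of Theorems A and B

**Proposition 6.** *For $S,S'\in\mathcal C$,*
$$d(S,S')\le\|\eta(S)-\eta(S')\|+4x+\sum_{M\text{ large vertical}}|w_M|\,d_{\mathcal A}\big(\alpha_M(S),\alpha_M(S')\big).$$

*Proof.* Let $D$ be the sum of the last two terms, and put $f=h-h'$. We isotope the surfaces in three stages.

*Non-fibred blocks.* Each piece of such a block is hyperbolic, is vertical, or misses both surfaces. Apply Proposition 2 in the hyperbolic pieces and Lemma 4(b) in the vertical ones. On each boundary torus, any two curves of the two surfaces are now disjoint or equal.

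The hyperbolic pieces contribute total oscillation at most $4x$, and $f$ is constant on each inactive collar. Let $J_B$ be the interval spanned by the values of $f$ on a non-fibred block $B$. Then the lengths of the $J_B$ sum to at most $D$.

By Lemma 3(a) and (c), $J_B$ contains $\eta_B(h)-\eta_B(h')$. Hence all the $J_B$ lie in an interval $[p,q]$ with integer endpoints and
$$q-p\le\|\eta(S)-\eta(S')\|+D.$$

*Fibred blocks.* By (F4), we can make the two surfaces coincide with a fibre, so that $f$ is constant on the block. Flowing $S'$ once around the fibration changes this constant by one, in whichever direction we choose. Arrange that $f=p$ on every fibred block.

*Active collars.* Write the collar as $S^1\times(S^1\times I)$, with all boundary curves of both surfaces of the form $S^1\times\{\text{point}\}$. Isotope each surface, relative to the boundary of the collar, to the product of $S^1$ with a family of straight arcs.

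In the universal cover $\mathbb R\times I$, these arcs are graphs of affine functions $y_j(t)$ and $y'_j(t)$, indexed by their heights $j$. Orient $\mathbb R$ so that height increases. At a given $t\in I$, the condition $p\le f\le q$ is equivalent to
$$y_{j+p}(t)\le y'_j(t)\le y_{j+q}(t)\quad\text{for all }j.$$
These inequalities hold at $t=0$ and $t=1$, so they hold for all $t$.

Now $p\le f\le q$ on all of $E$, and (1) finishes the proof. ∎

**Lemma 7.** *The map $\Phi(S)=\big(\eta(S),(\alpha_M(S))_M\big)$ from $\mathcal C$ to the vertices of $\Lambda_c\times\prod_M\mathcal A(w_M)$ is onto.*

*Proof.* Start with any $S\in\mathcal C$. In each vertical piece, replace $\alpha_M(S)$ by the desired system, isotoped to have the same endpoints. The new surface has the same oriented boundary, so it is dual to $\phi$ and has a height function $h$.

Next choose an integer $k_B$ for each block, and use $h+k_B$ over $B$. In each active collar, discard the old annuli and join curves of equal new height by straight annuli, in the coordinates used above. The resulting surface has a height function equal to $h+k_B$ over each $B$.

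Neither step changes the Euler characteristic, and the annuli in each collar remain cooriented the same way. A closed component would separate $E$, so its curves on each JSJ torus would sum to zero in homology. It would therefore miss the collars and lie in a piece, where there are no closed components. So the new surface is taut and belongs to $\mathcal C$. By Lemma 3, the second step adds $k_B$ to $\eta_B$, so every value of $\eta$ is reached. ∎

*Proof of Theorem A.* By Lemma 1, $\mathcal C$ is $(3x+\ell)$-dense among the vertices of $MS(L)$. By (3), Lemma 5, Proposition 6 and Lemma 7, $\Phi$ is a quasi-isometry. By (2), the weights and the number of vertical pieces are bounded in terms of $x$ and $\ell$, and hence so are the constants. ∎

*Proof of Theorem B.* Surjectivity is Lemma 7, and the lower bound is (3). For the upper bound, move $S$ and $S'$ into $\mathcal C$, each by distance at most $3x+\ell$. By (3), each value of $\eta$ moves by at most the same amount. Proposition 6 then gives the error $4x+4(3x+\ell)=16x+4\ell$.

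It remains to see that a knot has no large vertical piece. The only Seifert pieces with $n\ge4$ in a knot exterior are composing spaces. All but one of the boundary tori of a composing space bound knot exteriors whose meridian is the fibre [Bu]. If $\phi$ vanishes on the fibre, it vanishes on these knot exteriors. Then $n-1$ of the weights vanish, so all do, and the piece is not vertical. ∎

## 8. The arc graphs, and examples

**Proposition 8.** *Let $n\ge4$.*

*(a) The free group $F_2$ embeds quasi-isometrically in $\mathcal A(w)$.*

*(b) So does $\mathbb Z^{n-3}$.*

*(c) $\mathcal A(w)$ is hierarchically hyperbolic, and it is Gromov hyperbolic if $n=4$.*

*(d) If no non-empty proper subset of the entries of $w$ sums to zero, then $\mathcal A(w)$ is quasi-isometric to the mapping class group of the $n$-punctured sphere.*

*Proof.* The pure mapping class group $G$ of the $n$-punctured sphere acts on the connected graph $\mathcal A(w)$. Orbit maps of finitely generated subgroups are Lipschitz, so for (a) and (b) only lower bounds are needed.

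(a) Send a system to the curve enclosing one of its arcs and the two boundary circles that this arc joins. This is a coarsely Lipschitz, coarsely equivariant map to the curve graph. That graph is hyperbolic, and pseudo-Anosov classes act on it loxodromically [MM1]. By ping-pong, high powers of two independent pseudo-Anosov classes generate a free group whose orbit in the curve graph is quasi-isometrically embedded. Its orbit in $\mathcal A(w)$ is then quasi-isometrically embedded too.

(b) Order the holes with positive weights first and negative weights last. Then $w_1+\dots+w_j>0$ for $1\le j<n$. For $2\le j\le n-2$, choose nested curves $\gamma_j$ enclosing the first $j$ holes. Every $w$-system has non-zero algebraic intersection with every $\gamma_j$. So the annular projections of [MM2] to these curves are defined and coarsely Lipschitz on all of $\mathcal A(w)$. A multitwist $\prod T_{\gamma_j}^{k_j}$ moves the $j$-th projection by $|k_j|$, up to bounded error.

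(c) Forgetting multiplicities of parallel arcs is a quasi-isometry onto a graph of multiarcs. Kopreski [Ko, Theorem 1.3 and §1.1] proves the following. A connected, $G$-invariant graph of multiarcs, in which adjacent vertices have bounded intersection number, is hierarchically hyperbolic. It is Gromov hyperbolic if it has no two disjoint connected witnesses, where a witness is an essential non-pants subsurface meeting every vertex. A four-holed sphere has no two distinct disjoint essential non-pants subsurfaces.

(d) The weights in each component of the union of $\partial P$ with a $w$-system sum to zero. So this union is connected, and the system cuts $P$ into discs. Hence $\mathcal A(w)$ is locally finite and vertex stabilisers are finite. There are finitely many orbits of vertices, so the Švarc–Milnor lemma applies. ∎

*Proof of Corollary C.* The group $F_2$ has exponential growth, so it does not embed quasi-isometrically in any $\mathbb Z^k$. Part 1 therefore follows from Theorem A and Proposition 8(a).

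Theorem A and Proposition 8(b) give the embedded $\mathbb Z^\rho$, so the diameter is infinite if $\rho>0$. If $\rho=0$, then Lemma 1 and Proposition 6 bound it by $4x+2(3x+\ell)=10x+2\ell$. This proves part 2.

Products of hierarchically hyperbolic spaces are hierarchically hyperbolic, and the property is a quasi-isometry invariant [BHS]. If $\rho\ge2$, the embedded $\mathbb Z^2$ rules out Gromov hyperbolicity. If $\rho=1$, the complex is quasi-isometric to $\mathbb Z$ or to a single $\mathcal A(w)$ with $n=4$. With Proposition 8(c), this proves part 3. ∎

*Proof of Corollary D.* First note that a link exterior or block containing a vertical piece is not fibred. Indeed, the Seifert fibre and a suitable commutator generate a copy of $\mathbb Z^2$ in $\ker\phi$, whereas this kernel is free in the fibred case.

*Two components.* Let $V$ be a tubular neighbourhood of the connected sum of $m\ge2$ figure-eight knots. Let $L$ consist of a Whitehead pattern in $V$ and a meridian of $V$ pushed outside $V$. The JSJ pieces are a Whitehead link exterior, $m$ figure-eight knot exteriors, and $P\times S^1$, where $P$ has $m+2$ holes.

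The fibre of the last piece is a meridian of $V$, which has linking number zero with both components of $L$. So this piece is large and vertical, with $w=(1,-1,0,\dots,0)$. By Corollary C, $MS(L)$ is not quasi-Euclidean.

*Arbitrary weights.* Given $w$, take disjoint fibred solid tori around $n$ fibres of the Hopf fibration. In the $i$-th solid torus place an oriented knot of winding number $w_i$, namely:

- the core, if $|w_i|=1$;
- a $(|w_i|,1)$-cable, if $|w_i|\ge2$;
- a Whitehead pattern, if $w_i=0$.

Any other Hopf fibre has linking number $\sum w_i=0$ with the resulting link $L$. So $\phi$ vanishes on the fibre of the complement of the solid tori, and the weight vector there is $w$.

The fibre of each cable space differs from the Hopf fibre, which generates $\ker\phi$ on their common torus. So we have described the JSJ decomposition, and each cable space is a fibred block. The Whitehead pieces are attached along inactive tori, so they belong to the central block. Thus $c=1$, and $MS(L)$ is quasi-isometric to $\mathcal A(w)$ by Theorem A.

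*Mapping class groups.* Take $w=(1,\dots,1,1-n)$ and apply Proposition 8(d). For any non-empty proper subset $I$ of the components, the linking number of that sublink with the rest is $-(\sum_{i\in I}w_i)^2\ne0$. So every spanning surface is connected. ∎

The simplest counterexample given by this construction has $w=(1,1,-1,-1)$. It is the torus link $T(4,4)$ with two components reversed.
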